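\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.75in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\eps{\epsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\title{Intercalation Waves as the Sharp Interface Limit of a Cahn-Hilliard Model for Lithium-Ion Batteries with Coherency Strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase boundaries in lithium iron phosphate are thought to cross a particle as flat fronts, called intercalation waves. We derive such waves from the Cahn-Hilliard reaction model with coherency strain, logarithmic potential, and exponential Butler-Volmer kinetics. As the interface width vanishes, all weak solutions with well-prepared data converge to a system of flat fronts. Their speeds are determined by a Gibbs-Thomson law that holds only on average over each front. Convergence of the energies at positive times is proven, not assumed. In dimension $2$, the result covers every smooth simply connected particle, every compatible misfit, and any number of fronts, up to the first topological change. In dimension $3$, it covers a front in a uniformly convex particle with a compatible misfit of rank two, as long as the front avoids at most two explicit positions.
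\end{abstract}

\section{Introduction}

In several electrode materials, of which LiFePO$_4$ is the best known, lithium does not spread evenly through a particle. It collects in a lithium-rich phase, and the particle charges by moving the boundary of this phase. The shape and speed of the boundary therefore decide how fast a battery can be charged. Classical models assume a shrinking core. Experiments point instead to a flat front that is aligned with the lattice and sweeps through the crystal \cite{delmas}. Two causes have been proposed for these \emph{intercalation waves}: anisotropic diffusion \cite{singh}, and the coherency strain produced by the lattice mismatch between the phases \cite{cogswell}. In this paper we show that coherency strain alone produces such waves, and we identify their law of motion.

We start from the Cahn-Hilliard reaction (CHR) model of Bazant and coworkers \cite{bazant,cogswell,singh} in a particle $\Omega\subset\R^N$, $N\in\{2,3\}$, with boundary $\Gamma$ and outward normal $\nu$:
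\begin{equation}\label{pde:CHR}
\left\{\begin{aligned}
&\partial_t c=\Delta\mu,\qquad \mu=-\eps\Delta c+\tfrac1\eps f'(c)-S:e_0 &&\text{in }\Omega\times(0,\infty),\\
&\dive S=0,\qquad S=\lambda_\eps\,\mathbb C(e(u)-ce_0) &&\text{in }\Omega\times(0,\infty),\\
&\partial_\nu c=0,\qquad S\nu=0,\qquad \partial_\nu\mu=R(c,\mu) &&\text{on }\Gamma\times(0,\infty),\\
&c(0)=c_{0,\eps} &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $c$ is the lithium density, $\mu$ the chemical potential, $u$ the displacement, $e(u)$ its symmetrized gradient, and $\mathbb C$ a symmetric, positive definite elasticity tensor. The nonlinearities are those of \cite{singh}:
\begin{align}
f(z)&:=\omega z(1-z)+KT_{\rm abs}\big(z\log z+(1-z)\log(1-z)\big)+f_0,\label{def:f}\\
R(c,\mu)&:=k_{\rm ins}\exp(\beta(\mu_e-\mu))-k_{\rm ext}\,c\exp(\beta(\mu-\mu_e)),\label{def:R}
\end{align}
where $k_{\rm ins},k_{\rm ext},\beta>0$, $\mu_e\in\R$, $\omega>2KT_{\rm abs}>0$, and $f_0$ is chosen so that $\min f=0$. Then $f$ has two nondegenerate wells $0<c_-<c_+<1$. We set
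$$\ell:=c_+-c_-,\qquad \sigma:=\int_{c_-}^{c_+}\sqrt{2f(z)}\,dz.$$
The free energy is
\begin{equation}\label{def:I}
I_\eps[c]:=\min_u\int_\Omega \frac\eps2|\nabla c|^2+\frac1\eps f(c)+\frac{\lambda_\eps}2\,\mathbb C(e(u)-ce_0):(e(u)-ce_0)\,dx .
\end{equation}
Throughout, we assume that
\begin{equation}\label{ass:main}
\lambda_\eps\to\infty,\qquad \sup_\eps\eps\lambda_\eps<\infty,\qquad e_0=\tfrac12(a\otimes n+n\otimes a)\quad\text{with }a\ne0,\ |n|=1 .
\end{equation}
The principal case is $\lambda_\eps=1/\eps$, which results from enlarging a particle made of a fixed material. The condition on the misfit $e_0$ says that the phases can meet without stress. They do so across planes with normal $\pm n$ or $\pm a/|a|$, and we call these the \emph{habit normals}. For $N=2$ and $e_0\ne0$, the condition reads $\det e_0\le0$, which holds for the misfit of LiFePO$_4$ in its $ac$-plane \cite{cogswell}.

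Kraus and Roggensack \cite{kraus} constructed weak solutions of a viscous CHR model under growth restrictions on $R$. For (\ref{def:f}) and (\ref{def:R}), without elasticity, Stinson \cite{stinsonExp} proved short-time existence of regular solutions in dimension $3$. Laux and Stinson \cite{lauxStinson} showed that the CHR model converges to a Mullins-Sekerka type flow, under the hypothesis that the energies converge. For the mass-preserving Cahn-Hilliard equation, the sharp interface limit has been obtained by matched asymptotics \cite{ABC} and in a varifold formulation \cite{chen}. Both approaches have been extended to elastic energies of order one \cite{abelsSchaubeck,garckeKwak}.

The regime $\lambda_\eps=1/\eps$ belongs to the theory of solid-solid phase transitions, in which limiting interfaces are flat \cite{DM}. Following Conti and Schweizer \cite{CS}, Stinson \cite{stinsonGamma} found the $\Gamma$-limit of (\ref{def:I}) for $N=2$; see also \cite{DDFS,DF}. These results are static. We know of no earlier sharp interface limit for an evolution in this regime.

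We now describe the limit. A \emph{front} is a connected component $F_i$ of $\Omega\cap\{x\cdot n_i=s_i\}$, where $n_i$ is a habit normal, such that $\nu\ne\pm n_i$ on $\overline{F_i}\cap\Gamma$. Let $F_1,\dots,F_m$, $m\ge0$, be fronts with disjoint closures. A \emph{laminate} is a function $\Omega\to\{c_-,c_+\}$ that is locally constant away from these fronts and jumps from $c_-$ to $c_+$ across $F_i$ in the direction $n_i$. Shifting the fronts slightly gives another laminate. Thus $s=(s_1,\dots,s_m)$ is a local coordinate on the set of laminates. We write $c^s$ for the laminate and $A_i(s_i)$ for the area of $F_i$.

If $N=2$, we call every laminate \emph{admissible}. If $N=3$, a laminate is \emph{admissible} if it has at most one front and $\nu$ is not a habit normal at any point of the edge of that front. An \emph{intercalation wave} is a curve $c^{s(t)}$ of admissible laminates, together with a spatially continuous potential $\mu$, such that
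\begin{equation}\label{pde:wave}
\left\{\begin{aligned}
&\Delta\mu=0 &&\text{in }\Omega\setminus\textstyle\bigcup_iF_i,\\
&\partial_\nu\mu=R(c^s,\mu) &&\text{on }\Gamma,\\
&[\partial_{n_i}\mu]=-\ell\,\dot s_i &&\text{on }F_i,\\
&\ell\int_{F_i}\mu\,d\mathcal H^{N-1}=-\sigma A_i'(s_i) &&\text{for }i=1,\dots,m .
\end{aligned}\right.
\end{equation}
The brackets denote the jump in the direction $n_i$. We show in Proposition \ref{prop:wave} that (\ref{pde:wave}) is an ordinary differential equation for $s$ with a locally Lipschitz right-hand side. So each admissible laminate launches a unique wave on a maximal interval $[0,T^*)$. Our main result is the following (weak solutions are defined in Subsection \ref{subsec:weak}).

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded, simply connected domain with smooth boundary, and assume (\ref{def:f}), (\ref{def:R}), and (\ref{ass:main}). If $N=3$, assume also that $\Omega$ is convex with positive principal curvatures and that $a$ is not parallel to $n$. Let $c_0$ be an admissible laminate, and let $(c^{s(t)},\mu)$, $0\le t<T^*$, be the intercalation wave starting from $c_0$. Suppose that $c_{0,\eps}\in H^1(\Omega;[0,1])$ satisfy
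\begin{equation}\label{ass:prepared}
c_{0,\eps}\to c_0\ \text{ in }L^2(\Omega),\qquad I_\eps[c_{0,\eps}]\to\sigma\sum_iA_i(s_i(0)).
\end{equation}
Then (\ref{pde:CHR}) has global weak solutions $(c_\eps,\mu_\eps)$. For every choice of them and every $T<T^*$,
\begin{gather*}
\sup_{0\le t\le T}\|c_\eps(t)-c^{s(t)}\|_{L^2(\Omega)}\to0,\qquad \mu_\eps\to\mu\ \text{ in }L^2(0,T;H^1(\Omega)),\\
I_\eps[c_\eps(t)]\to\sigma\sum_iA_i(s_i(t))\quad\text{for every }t\in[0,T].
\end{gather*}
\end{thm}

For $N=2$, the time $T^*$ is finite only if two fronts meet or a front becomes tangent to $\Gamma$. For $N=3$, a front with normal $n$ is admissible except in at most two \emph{grazing positions}, where its edge contains a point with $\nu=\pm a/|a|$. A single wave can be followed out of the particle.

\begin{cor}\label{cor:global}
In Theorem \ref{thm:main}, suppose that $\Omega$ is strictly convex, that $c_0$ has one front, and that $T^*<\infty$. If $N=3$, suppose that the front does not tend to a grazing position as $t\to T^*$. Then $c^{s(t)}$ tends to one of the constants $c_\pm$ as $t\to T^*$. If the wave is extended by this constant, the convergence of the densities and of the energies holds for every $T<\infty$.
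\end{cor}

To our knowledge, Theorem \ref{thm:main} is the first sharp interface limit for the CHR model that does not assume convergence of the energies at positive times. The hypothesis (\ref{ass:prepared}) concerns only the data, requires no rate, and can be met for every laminate (Remark \ref{rmk:data}). We do not treat collisions of fronts. In dimension $3$, we also leave open the passage through a grazing position, several fronts, nonconvex particles, and misfits of rank one (see Remark \ref{rmk:3D}).

\begin{remark}
In (\ref{pde:wave}), the potential need not be constant on a front, although the front has no curvature. Elastic stress absorbs the oscillation of $\mu$, and only its mean is prescribed. Laws of this kind are familiar for crystal facets \cite{taylor}, but here the surface tension is isotropic. For one front in a convex particle, $\log A$ is concave by Brunn's theorem. Hence the mean potential $-\sigma A'/(\ell A)$ on the front does not increase as the particle fills, and it is determined by the particle's cross-sections.
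\end{remark}

The proof follows the \emph{excess} $\E$, the part of the energy that is not carried by the fronts. We show that it grows only through the defect in the last equation of (\ref{pde:wave}) and through terms of order $\E$. Gronwall arguments of this type come from vortex dynamics \cite{CJ,LX} and the relative entropy method \cite{FHLS,FLS}. The new step is Theorem \ref{thm:force}, which bounds the defect linearly in $\E$, up to a term absorbed by dissipation.

The usual route to a Gibbs-Thomson law is through inner variations, which produce the term $\nabla u^TS$ of the Eshelby tensor. This term has no evident bound. The stress $S$ may be of order $\sqrt{\lambda_\eps}$ in $L^2$, while thin inclusions of the wrong phase prevent $\nabla u$ from being within $\lambda_\eps^{-1/2}$ of its limit \cite{CS,DF}. We therefore use only variations that preserve the habit planes, for which this term cancels. Such variations are in general not tangent to $\Gamma$. For $N=2$, we join different ones along curves that avoid the inclusions. For $N=3$, no such surfaces need exist. There we use convexity to find variations that point inward, so that the boundary term has a sign.

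The paper is organized as follows. Section \ref{sec:prelim} treats weak solutions, the limit problem, and a Korn inequality. In Section \ref{sec:excess}, we state the force estimate and use it to propagate the vanishing of the excess. Theorem \ref{thm:main} follows in Section \ref{sec:proof}. The force estimate is proven in Section \ref{sec:force}.

\section{Preliminaries}\label{sec:prelim}

After fixing notation, we construct weak solutions in Subsection \ref{subsec:weak} and intercalation waves in Subsection \ref{subsec:waves}. Subsection \ref{subsec:korn} is needed only in Section \ref{sec:force}.

\subsection{Notation}

We write $\Omega_T:=\Omega\times(0,T)$ and $\Sigma_T:=\Gamma\times(0,T)$, and we omit volume and surface measures from integrals. The perimeter of $M$ in $\R^N$ is $\Per(M)$, and its perimeter in an open set $D$ is $\Per(M;D)$. A \emph{rigid displacement} is an affine map $\rho$ with $e(\rho)=0$. Constants $C$ may depend on $\Omega$, on the material parameters, and on a given compact set of admissible laminates. Except in Proposition \ref{prop:exist}, they do not depend on $\eps$.

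If $a$ is not parallel to $n$, we set $(b_1,b_2,b_3):=(a,n,a\times n)$, omitting $b_3$ when $N=2$. Otherwise $N=2$, and we take $(b_1,b_2)$ orthonormal with $b_2=n$. We use the coordinates $y_k:=b_k\cdot x$, with derivatives $\partial_k$, and write $u=\sum_ku_kb_k$. Then $e(u)=\sum_{k,l}e_{kl}\,b_k\otimes b_l$, where
\begin{equation}\label{eqn:SV}
e_{kl}:=\tfrac12(\partial_ku_l+\partial_lu_k),\qquad \partial_k\partial_lu_i=\partial_ke_{li}+\partial_le_{ki}-\partial_ie_{kl}.
\end{equation}

Given $c$, we let $u$ be a minimizer in (\ref{def:I}), we set $g:=e(u)-ce_0$, and we denote the integrand of (\ref{def:I}) by $w$. The Euler-Lagrange equation is
\begin{equation}\label{eqn:equil}
\int_\Omega S:\nabla\xi=0\qquad\text{for all }\xi\in H^1(\Omega;\R^N).
\end{equation}
With $\psi(z):=\int_{c_-}^z\sqrt{2f}$, we have $|\nabla\psi(c)|\le w$. Since the wells are nondegenerate,
\begin{equation}\label{bdd:wells}
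\min_\pm|z-c_\pm|^2\le Cf(z),\qquad |z-c_\pm|^2\le C|\psi(z)-\psi(c_\pm)|\qquad\text{for }z\in[0,1].
\end{equation}

We recall the Modica-Mortola theorem \cite{modica}. If $\eps_j\to0$ and $I_{\eps_j}[c_j]$ is bounded, then a subsequence converges in $L^2(\Omega)$ to some $c\in BV(\Omega;\{c_\pm\})$, and
\begin{equation}\label{bdd:MM}
\liminf_j\int_Uw_j\ge|D\psi(c)|(U)=\tfrac\sigma\ell|Dc|(U)\qquad\text{for open }U\subset\Omega .
\end{equation}
We set $I_0[c]:=\frac\sigma\ell|Dc|(\Omega)$. As $\lambda_\eps\to\infty$, Korn's inequality shows that such a limit is \emph{stress-free}, meaning that $ce_0=e(u)$ for some $u\in H^1(\Omega;\R^N)$.

Finally, (\ref{def:R}) gives, for $c\in[0,1]$, $z\in\R$, and $M>0$,
\begin{equation}\label{bdd:R}
\begin{gathered}
zR(c,z)\le C,\qquad cz^2+\min\{z,0\}^2\le C(1+|zR(c,z)|),\\
|R(c,z)|\le C_M+M^{-1}|zR(c,z)|,\qquad \partial_zR(c,z)\le-c/C .
\end{gathered}
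\end{equation}

\subsection{Weak Solutions}\label{subsec:weak}

\begin{defn}\label{def:weak}
A pair $(c,\mu)$ is a global weak solution of (\ref{pde:CHR}) if the following hold for each $T>0$. First, $c\in L^\infty(0,T;H^1(\Omega;[0,1]))\cap C([0,T];L^2(\Omega))$, $c(0)=c_{0,\eps}$, $\mu\in L^2(0,T;H^1(\Omega))$, and $\mu R(c,\mu)\in L^1(\Sigma_T)$. Second, for a.e.\ $t$,
\begin{equation}\label{eqn:mu}
c\in H^2(\Omega),\quad \partial_\nu c=0,\quad f'(c)\in L^2(\Omega),\quad \mu=-\eps\Delta c+\tfrac1\eps f'(c)-S:e_0 .
\end{equation}
Third, for all $\varphi\in C^1(\overline{\Omega_T})$,
\begin{equation}\label{eqn:weak}
\Big[\int_\Omega c\varphi\Big]_0^T=\int_{\Omega_T}(c\,\partial_t\varphi-\nabla\mu\cdot\nabla\varphi)+\int_{\Sigma_T}R(c,\mu)\varphi .
\end{equation}
Last, the energy inequality holds:
\begin{equation}\label{bdd:energy}
I_\eps[c(T)]\le J_\eps(T):=I_\eps[c_{0,\eps}]-\int_{\Omega_T}|\nabla\mu|^2+\int_{\Sigma_T}\mu R(c,\mu).
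\end{equation}
\end{defn}

The next result is auxiliary. Its proof adapts the time discretization by convex duality of \cite{kraus}.

\begin{prop}\label{prop:exist}
For each $\eps>0$ and $c_{0,\eps}\in H^1(\Omega;[0,1])$, there is a global weak solution.
\end{prop}
\begin{proof}
The functional $\tilde I[c]:=I_\eps[c]+\frac\omega\eps\int_\Omega c^2$, extended by $+\infty$, is lower semicontinuous and uniformly convex on $L^2(\Omega)$, with bounded domain. Its conjugate $\tilde I^*$ is therefore Lipschitz and $C^1$. Fix $h\in(0,1)$ and start from $c^0:=c_{0,\eps}$. Given $c^{k-1}$, set $R^k:=R(\max\{c^{k-1},h\},\cdot)$ and $G^k(z):=-\int_0^zR^k$. Let $\mu^k\in H^1(\Omega)$ minimize the convex, coercive functional
$$\frac h2\int_\Omega|\nabla\mu|^2+h\int_\Gamma G^k(\mu)+\tilde I^*\big[\mu+\tfrac{2\omega}\eps c^{k-1}\big]-\int_\Omega c^{k-1}\mu ,$$
and define $c^k$ by $\mu^k+\frac{2\omega}\eps c^{k-1}\in\partial\tilde I[c^k]$. For bounded $\varphi\in H^1(\Omega)$,
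\begin{equation}\label{eqn:discrete}
\frac1h\int_\Omega(c^k-c^{k-1})\varphi=-\int_\Omega\nabla\mu^k\cdot\nabla\varphi+\int_\Gamma R^k(\mu^k)\varphi .
\end{equation}
Truncation and monotone convergence allow the choice $\varphi=\mu^k$. By convexity, $I_\eps[c^k]-I_\eps[c^{k-1}]\le\int_\Omega\mu^k(c^k-c^{k-1})$. Together these give the discrete form of (\ref{bdd:energy}).

Let $c_h,\mu_h,r_h$ be the piecewise constant interpolants of $c^k,\mu^k,R^k(\mu^k)$. By (\ref{bdd:R}), $c_h$ is bounded in $L^\infty(0,T;H^1)$, $\nabla\mu_h$ in $L^2(\Omega_T)$, and $\mu_hr_h$ in $L^1(\Sigma_T)$, and $r_h$ is equi-integrable. By (\ref{eqn:discrete}) and the Arzel\`a-Ascoli theorem, a subsequence of $c_h$ converges in $L^2(\Omega)$ and in $L^2(\Gamma)$, locally uniformly in time, to a continuous curve $c$.

Next we bound the mean $m^k$ of $\mu^k$. The second inequality in (\ref{bdd:R}) bounds $\min\{m^k,0\}$ and $m^k\int_\Gamma c^{k-1}$ in $L^2(0,T)$. The subgradient inequality with competitor $1$ gives
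$$m^k\int_\Omega(1-c^k)\le C(1+\|\nabla\mu^k\|_{L^2}).$$
By compactness of the trace, $\int_\Omega(1-c)+\int_\Gamma c$ is bounded away from zero on bounded subsets of $H^1(\Omega;[0,1])$. Since $\max_k\|c^k-c^{k-1}\|_{L^2}\to0$, it follows that $\mu_h$ is bounded in $L^2(0,T;H^1)$. Let $\mu$ be a weak limit.

The standard description of $\partial\tilde I$ \cite{abelsWilke,brezis} gives the discrete form of (\ref{eqn:mu}), along with the bound $\|c^k\|_{H^2}+\|f'(c^k)\|_{L^2}\le C(1+\|\mu^k\|_{L^2})$. Hence $c_h\to c$ in $L^2(0,T;H^1)$ and $f'(c_h)\to f'(c)$ in $L^1(\Omega_T)$. This proves (\ref{eqn:mu}) and shows that $\mu_h\to\mu$ in $L^1(0,T;H^2(\Omega)^*)$. Ehrling's lemma then gives $\mu_h\to\mu$ in $L^1(\Sigma_T)$. Now (\ref{eqn:weak}) follows from Vitali's theorem, and (\ref{bdd:energy}) from lower semicontinuity and Fatou's lemma.
\end{proof}

\subsection{Laminates and Intercalation Waves}\label{subsec:waves}

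Given a laminate, we choose for each $i$ a coordinate box $Q_i\subset\subset\Omega$ that is centered on $F_i$ and lies at positive distance from the other fronts. We also choose $0\le\varphi_i\in C_c^\infty(Q_i)$ with $\int_{F_i}\varphi_i>0$. The same choices serve for all nearby laminates.

\begin{prop}\label{prop:wave}
For each laminate $c^s$, there are unique $\mu^s\in H^1(\Omega)\cap L^\infty(\Omega)$ and $V(s)\in\R^m$ such that
\begin{equation}\label{eqn:waveWeak}
\int_\Omega\nabla\mu^s\cdot\nabla\varphi-\int_\Gamma R(c^s,\mu^s)\varphi=\ell\sum_iV_i(s)\int_{F_i}\varphi,\qquad \ell\int_{F_i}\mu^s=-\sigma A_i'(s_i)
\end{equation}
for all $\varphi\in H^1(\Omega)$ and all $i$. The map $s\mapsto\mu^s$ is locally bounded in $W^{1,p}(\Omega)$ for every $p<\infty$ and locally Lipschitz into $L^3(\Omega)$. The map $V$ is locally Lipschitz.
\end{prop}

Thus (\ref{pde:wave}) means $\dot s=V(s)$ and $\mu(t)=\mu^{s(t)}$.

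\begin{proof}
Minimize $\frac12\int_\Omega|\nabla\mu|^2-\int_\Gamma\int_0^\mu R(c^s,z)\,dz$ under the $m$ constraints in (\ref{eqn:waveWeak}). This functional is strictly convex and coercive. Its minimizer satisfies (\ref{eqn:waveWeak}) for bounded $\varphi$, with Lagrange multipliers $V_i$. Testing with $\varphi_i$ shows that $V$ is locally bounded.

Bounded densities on $\Gamma$ and on the fronts define functionals on $W^{1,1}(\Omega)$. Hence, for a suitable constant $k$, the Neumann problem
$$\int_\Omega\nabla h\cdot\nabla\varphi=\ell\sum_iV_i\int_{F_i}\varphi-k\int_\Gamma\varphi$$
has a solution $h$ in every $W^{1,p}(\Omega)$, $p<\infty$. Subtract this equation from (\ref{eqn:waveWeak}) and test with $\min\{(\mu^s-h-M)_+,1\}$. Since $R(c_\pm,z)+k<0$ for large $z$, we get $\mu^s\le h+M$ for large $M$. The lower bound is obtained in the same way. Then $R(c^s,\mu^s)$ is bounded, and the $W^{1,p}$ bound follows.

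Let $s'$ be near $s$. By transversality, there is a smooth field tangent to $\Gamma$ whose $n_i$-component equals $s_i'-s_i$ near $\overline{F_i}$. Its flow at time one is a diffeomorphism $\Phi$ of $\overline\Omega$ with $c^{s'}\circ\Phi=c^s$ and $\|\Phi-{\rm id}\|_{C^1}\le C|s-s'|$. The pair $(\mu^{s'}\circ\Phi,V(s'))$ solves (\ref{eqn:waveWeak}) at $s$ up to errors of size $C|s-s'|$, measured in $H^1(\Omega)^*$ and in $\R^m$. Let $z:=\mu^s-\mu^{s'}\circ\Phi$. Testing the difference of the equations with $\varphi_i$ and with $z$, and using (\ref{bdd:R}), we obtain
$$|V(s)-V(s')|\le C(\|z\|_{H^1}+|s-s'|),\qquad \|z\|_{H^1}^2\le C|s-s'|\big(\|z\|_{H^1}+|V(s)-V(s')|\big).$$
So both $\|z\|_{H^1}$ and $|V(s)-V(s')|$ are at most $C|s-s'|$. The case $s'=s$ gives uniqueness. Finally, $\|\mu^{s'}\circ\Phi-\mu^{s'}\|_{L^3}\le C|s-s'|\|\nabla\mu^{s'}\|_{L^3}$.
\end{proof}

The next lemma rests on the rigidity of stress-free states (compare \cite{DM}).

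\begin{lem}\label{lem:near}
Let $c^{s^0}$ belong to a compact set of admissible laminates. There is $\delta_0>0$ with the following property. Suppose that $c\in BV(\Omega;\{c_\pm\})$ is stress-free, $\|c-c^{s^0}\|_{L^1}\le\delta_0$, and $I_0[c]\le I_0[c^{s^0}]+\delta_0$. Then there is $s$ with $|s-s^0|\le C\|c-c^{s^0}\|_{L^1}$ such that $c=c^s$ on each $Q_i$ and in a neighborhood of each front of $c^s$.
\end{lem}
\begin{proof}
Consider any coordinate box in $\Omega$. If $a$ is not parallel to $n$, then $e_{12}=c/2$ and the other $e_{kl}$ vanish. By (\ref{eqn:SV}), $\partial_1\partial_2c=0$ and, if $N=3$, $\partial_3c$ is constant. Thus $c$ is a sum of a function of $y_1$, a function of $y_2$, and a multiple of $y_3$. If $a$ is parallel to $n$, then $\partial_1^2c=0$. As $c$ takes only two values, in both cases it depends only on $x\cdot n$ or only on $x\cdot a$ in the box.

The jump set is therefore locally a finite union of parallel hyperplanes. A jump across a piece of a hyperplane $P$ continues, with the same one-sided values, along the whole component of $P\cap\Omega$.

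For small $\delta_0$, the function $c$ must depend on $x\cdot n_i$ in $Q_i$. It must jump from $c_-$ to $c_+$ at some $s_i$ with $|s_i-s_i^0|\le C\|c-c^{s^0}\|_{L^1}$. The resulting fronts carry all of $I_0[c]$ except at most $C\delta_0$. This excludes a second jump in $Q_i$.
\end{proof}

\subsection{A Korn Inequality}\label{subsec:korn}

We use the following case of the theorem of Cagnetti, Chambolle, and Scardia \cite{CCS}. Let $Q$ be a cube of side $r$, and let $v\in SBD^2(Q)$ have jump set $J_v$. Then there are a rigid displacement $\rho_Q$ and a set $M_Q\subset Q$ with $\Per(M_Q)\le C\mathcal H^{N-1}(J_v)$ such that
\begin{equation}\label{bdd:CCS}
\int_{Q\setminus M_Q}|\nabla(v-\rho_Q)|^2+r^{-2}|v-\rho_Q|^2\le C\int_Q|e(v)|^2,
\end{equation}
where $C=C(N)$. The result in \cite{CCS} holds on Lipschitz domains. We need a constant that is uniform over a family of domains, and we obtain it by a chain argument.

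\begin{lem}\label{lem:korn}
Let $D$ be a bounded Lipschitz domain, $v\in H^1(D;\R^N)\cap L^\infty$, and $M\subset D$ a set of finite perimeter. There are a bounded set $M'\supset M$ and a rigid displacement $\rho$ such that
$$\Per(M')\le C\Per(M),\qquad \int_{D\setminus M'}|\nabla(v-\rho)|^2+|v-\rho|^2\le C\int_{D\setminus M}|e(v)|^2.$$
The constant depends only on $N$, the diameter of $D$, and its John constant.
\end{lem}
\begin{proof}
By the Boman chain condition \cite{bojarski}, $D$ is a union of open cubes with bounded overlap and the following property. Each cube $Q$ is joined to a fixed cube $Q_0$ by a chain in which consecutive cubes share a cube of comparable size, and $Q\subset kQ'$ for every $Q'$ in the chain. The dilation factor $k$ and the other constants depend only on $N$ and the John constant.

Apply (\ref{bdd:CCS}) to $\tilde v:=v\chi_{D\setminus M}$ in each cube, and set $d_Q^2:=|Q|^{-1}\int_Q|e(\tilde v)|^2$. Call a cube of side $r$ bad if $\Per(M;Q)\ge\gamma r^{N-1}$, and good otherwise. Let $M'$ be the union of $M$, the sets $M_Q$ for good cubes, and the cubes $kQ$ for bad cubes. Bounded overlap gives the perimeter bound.

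If $\gamma$ is small and $Q,Q'$ are consecutive good cubes, then $M_Q\cup M_{Q'}$ fills at most half of the cube they share. Hence $|\nabla(\rho_Q-\rho_{Q'})|+|\rho_Q-\rho_{Q'}|\le C(d_Q+d_{Q'})$ on $kQ$. If a cube $Q$ is not contained in $M'$, its whole chain is good. With $\rho:=\rho_{Q_0}$, this gives
$$|\nabla(\rho_Q-\rho)|+|\rho_Q-\rho|\le C\sum_{Q'}d_{Q'}\chi_{kQ'}\quad\text{on }Q.$$
By duality and the maximal theorem, $\|\sum d_Q\chi_{kQ}\|_{L^2}\le C\|\sum d_Q\chi_Q\|_{L^2}\le C\|e(\tilde v)\|_{L^2(D)}$ (see \cite{bojarski}). Together with (\ref{bdd:CCS}), this proves the lemma.
\end{proof}

\section{Excess Energy Argument}\label{sec:excess}

In this section we show that, once the limit of the solutions is a laminate carrying all of the energy, it remains so for a short time and moves according to (\ref{pde:wave}).

Let $\eps_j\to0$. We say that $(c_j)$ has \emph{excess at most $\E$ over the laminate $c^s$} if
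$$\limsup_jI_{\eps_j}[c_j]\le I_0[c^s]+\E$$
and $c_j\to c$ in $L^2(\Omega)$, where $c=c^s$ in a neighborhood of each front and on at least half of $\Omega$. In this case $|Dc|=|Dc^s|+|D(c-c^s)|$. By (\ref{bdd:MM}) and the Sobolev-Poincar\'e inequality, and since $|c-c^s|\in\{0,\ell\}$,
\begin{equation}\label{bdd:caps}
\|c-c^s\|_{BV(\Omega)}+\|c-c^s\|_{L^{N/(N-1)}(\Omega)}\le C\E,\qquad \|c-c^s\|_{L^1(\Omega)}\le C\E^{N/(N-1)}.
\end{equation}
The reaction rate depends on the trace of $c_j$, which is also controlled by the excess.

\begin{lem}\label{lem:trace}
If $(c_j)$ has excess at most $\E$ over $c^s$, then $\limsup_j\|c_j-c^s\|_{L^2(\Gamma)}^2\le C\E$.
\end{lem}
\begin{proof}
Let $\Omega^r:=\{x\in\Omega:\dist(x,\Gamma)\le r\}$. The trace inequality in $BV$ and a cutoff give
$$\int_\Gamma|\psi(c_j)-\psi(c)|\le C\int_{\Omega^r}w_j+C|D\psi(c)|(\Omega^r)+C_r\|\psi(c_j)-\psi(c)\|_{L^1(\Omega)}.$$
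Let $j\to\infty$ and then $r\to0$. By (\ref{bdd:MM}) on $\Omega\setminus\Omega^r$, the upper limit of the right-hand side is at most $C\E$. By (\ref{bdd:caps}), also $\int_\Gamma|\psi(c)-\psi(c^s)|\le C\E$. Now apply (\ref{bdd:wells}).
\end{proof}

The central estimate is the following. Its proof is given in Section \ref{sec:force}.

\begin{thm}\label{thm:force}
Let $\Omega$ and $e_0$ be as in Theorem \ref{thm:main}, and let $\mathcal K$ be a compact set of admissible laminates. There are $\delta,C>0$ with the following property. Suppose that $(c_j)$ has excess at most $\E\le\delta$ over $c^s\in\mathcal K$, that $(c_j,\mu_j)$ satisfies (\ref{eqn:mu}) with $\eps=\eps_j$, and that $d:=\limsup_j\|\mu_j-\mu^s\|_{H^1(\Omega)}<\infty$. Then, for each front,
\begin{equation}\label{bdd:force}
\limsup_j\Big|\ell\int_{F_i}\mu_j+\sigma A_i'(s_i)\Big|\le C\big(\E+d\sqrt\E\big).
\end{equation}
\end{thm}

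Now let $(c_j,\mu_j)$ be weak solutions for $\eps_j\to0$ with bounded initial energies. By (\ref{bdd:R}) and (\ref{bdd:energy}), on each interval $[0,T]$ the energies are bounded, $\nabla\mu_j$ is bounded in $L^2(\Omega_T)$, and $R(c_j,\mu_j)$ is equi-integrable on $\Sigma_T$. By (\ref{eqn:weak}), the curves $c_j$ are equicontinuous in $H^2(\Omega)^*$. Every sequence $c_j(t_j)$ with $t_j\le T$ is precompact in $L^2(\Omega)$ by the Modica-Mortola theorem. Moreover, $J_{\eps_j}(t)-Ct$ is nonincreasing. The theorems of Arzel\`a-Ascoli and Helly give a subsequence with
\begin{equation}\label{eqn:subseq}
c_j\to c\ \text{ in }C([0,T];L^2(\Omega))\text{ for all }T,\qquad J_{\eps_j}(t)\to J(t)\ \text{ for all }t .
\end{equation}
Each $c(t)$ is stress-free, and for $t\ge t_0$,
\begin{equation}\label{bdd:J}
I_0[c(t)]\le\liminf_jI_{\eps_j}[c_j(t)]\le\limsup_jI_{\eps_j}[c_j(t)]\le J(t)\le J(t_0)+C(t-t_0).
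\end{equation}

\begin{thm}\label{thm:step}
In this setting, suppose that $c(t_0)$ is an admissible laminate and $J(t_0)=I_0[c(t_0)]$. Then there is $\tau>0$ such that, on $[t_0,t_0+\tau]$, the curve $c(t)=c^{s(t)}$ is an intercalation wave, $J(t)=I_0[c(t)]$, and $\mu_j\to\mu^{s(\cdot)}$ in $L^2(t_0,t_0+\tau;H^1(\Omega))$. One may choose the same $\tau$ for all $t_0$ in a bounded set for which $c(t_0)$ lies in a given compact set of admissible laminates.
\end{thm}

\begin{proof}
\textbf{Step 1: Locating the fronts.} We choose $\tau$ using the modulus of continuity of $c$ and (\ref{bdd:J}), so that Lemma \ref{lem:near} applies for $t\in[t_0,t_0+\tau]$. It provides positions $s(t)$ in a small compact neighborhood of $s(t_0)$. The sequence $(c_j(t))$ has excess at most
$$\E(t):=J(t)-I_0[c^{s(t)}]$$
over $c^{s(t)}$, and $\E(t_0)=0$. Given a small $\delta>0$, we may decrease $\tau$ so that
\begin{equation}\label{bdd:small}
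0\le\E(t)\le J(t_0)+C\tau-I_0[c^{s(t)}]\le\delta .
\end{equation}

By (\ref{eqn:weak}) and the bound on $\nabla\mu_j$, the function $t\mapsto\int_\Omega c(t)\varphi_i$ belongs to $H^1$. It equals $\int_\Omega c^{s(t)}\varphi_i$, which is a smooth function of $s_i(t)$ with derivative $-\ell\int_{F_i}\varphi_i<0$. Hence $s\in H^1(t_0,t_0+\tau)$. Set $\bar\mu(t):=\mu^{s(t)}$. By Proposition \ref{prop:wave}, $\bar\mu$ is continuous and of class $H^1$ in space and time, with $\|\partial_t\bar\mu\|_{L^3(\Omega)}\le C|\dot s|$. By approximation, it may be used as a test function in (\ref{eqn:weak}).

For large $j$ we also have
\begin{equation}\label{bdd:traceLow}
\int_\Gamma c_j(t)\ge\tfrac12c_-\mathcal H^{N-1}(\Gamma)\qquad\text{for all }t\in[t_0,t_0+\tau].
\end{equation}
Indeed, if $t_j\to t$ along a subsequence, then $(c_j(t_j))$ has excess at most $\delta$ over $c^{s(t)}$ by (\ref{bdd:small}). Lemma \ref{lem:trace} then rules out a failure of (\ref{bdd:traceLow}) at the times $t_j$ if $\delta$ is small.

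\medskip\noindent
\textbf{Step 2: Balance of the excess.} Put $z_j:=\mu_j-\bar\mu$ and
$$B_j(t):=-\int_\Omega\nabla\mu_j\cdot\nabla z_j+\int_\Gamma R(c_j,\mu_j)z_j .$$
The definition of $J_\eps$ and (\ref{eqn:weak}) with $\varphi=\bar\mu$ give
$$J_{\eps_j}(t)-J_{\eps_j}(t_0)=\Big[\int_\Omega c_j\bar\mu\Big]_{t_0}^t-\int_{t_0}^t\!\int_\Omega c_j\partial_t\bar\mu+\int_{t_0}^tB_j .$$
The transport formula and the constraints in (\ref{eqn:waveWeak}) give
$$\Big[\int_\Omega c^s\bar\mu\Big]_{t_0}^t-\int_{t_0}^t\!\int_\Omega c^s\partial_t\bar\mu=-\ell\sum_i\int_{t_0}^t\dot s_i\int_{F_i}\bar\mu=I_0[c^{s(t)}]-I_0[c^{s(t_0)}].$$
We subtract, let $j\to\infty$, and use (\ref{bdd:caps}). This shows that $\int_{t_0}^tB_j$ converges and that
\begin{equation}\label{bdd:balance}
\E(t)\le C\E(t)^{N/(N-1)}+C\int_{t_0}^t|\dot s|\,\E+\lim_j\int_{t_0}^tB_j .
\end{equation}

\medskip\noindent
\textbf{Step 3: Dissipation.} Testing (\ref{eqn:waveWeak}) with $z_j$, we find
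$$B_j=-\int_\Omega|\nabla z_j|^2+\int_\Gamma\big(R(c_j,\mu_j)-R(c^s,\bar\mu)\big)z_j-\ell\sum_iV_i(s)\int_{F_i}z_j .$$
By (\ref{bdd:R}) and the boundedness of $\bar\mu$, the integrand on $\Gamma$ is at most $-c_jz_j^2/C+C|c_j-c^s||z_j|$. By (\ref{bdd:traceLow}) and Poincar\'e's inequality, $\int_\Omega|\nabla z_j|^2+\int_\Gamma c_jz_j^2$ controls $\|z_j\|^2_{H^1}$. So there is $\theta>0$, independent of $\delta$, such that
\begin{equation}\label{bdd:B}
B_j+\theta\|z_j\|_{H^1}^2\le-\theta\|z_j\|_{H^1}^2+C\|c_j-c^s\|_{L^2(\Gamma)}^2+C\sum_i\Big|\ell\int_{F_i}z_j\Big| .
\end{equation}
The right-hand side is bounded above, uniformly in $j$ and $t$.

Fix a time at which (\ref{eqn:mu}) holds for all $j$, and take any subsequence along which $\|z_j\|_{H^1}\to d\in[0,\infty]$. If $d=\infty$, the right-hand side of (\ref{bdd:B}) tends to $-\infty$. If $d<\infty$, we note that $\ell\int_{F_i}z_j=\ell\int_{F_i}\mu_j+\sigma A_i'$. By Lemma \ref{lem:trace} and Theorem \ref{thm:force}, the upper limit of the right-hand side is then at most
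$$-\theta d^2+C\E+Cd\sqrt\E\le C\E .$$
We apply Fatou's lemma in (\ref{bdd:balance}) and absorb the term $C\E(t)^{N/(N-1)}$, taking $\delta$ small. This yields
$$\frac12\E(t)+\theta\limsup_j\int_{t_0}^t\|z_j\|_{H^1}^2\le C\int_{t_0}^t(1+|\dot s|)\,\E .$$
By Gronwall's lemma, $\E\equiv0$. Hence $z_j\to0$ in $L^2(t_0,t_0+\tau;H^1)$, and $c=c^s$ by (\ref{bdd:caps}). Finally, we pass to the limit in (\ref{eqn:weak}) with $\varphi=\varphi_i$ and compare with (\ref{eqn:waveWeak}). This gives $\dot s_i=V_i(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Weak solutions exist by Proposition \ref{prop:exist}. From any sequence $\eps_j\to0$, extract a subsequence as in (\ref{eqn:subseq}). By (\ref{ass:prepared}), $c(0)=c_0$ and $J(0)=I_0[c_0]$. For $T<T^*$, the wave stays in a compact set of admissible laminates during $[0,T]$. We apply Theorem \ref{thm:step} finitely many times, using uniqueness for $\dot s=V(s)$. It follows that $c$ coincides with the wave on $[0,T]$, that $\mu_j\to\mu$ in $L^2(0,T;H^1(\Omega))$, and that $J=I_0[c]$. The energies converge by (\ref{bdd:J}). As the limit does not depend on the subsequence, the whole family converges.
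\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
A solution of the scalar equation $\dot s=V(s)$ is monotone. As $T^*<\infty$, it converges to an endpoint of an interval of admissible positions. By hypothesis, this endpoint corresponds to a supporting hyperplane of $\Omega$. By strict convexity, $A(s(t))\to0$ and $c^{s(t)}$ tends to a constant. Along any subsequence as in (\ref{eqn:subseq}), inequality (\ref{bdd:J}) gives $J(T^*)=0=I_0[c(T^*)]$. A constant is an admissible laminate with $m=0$, so Theorem \ref{thm:step} can be iterated from $T^*$ on.
\end{proof}

\begin{remark}\label{rmk:data}
Every laminate has data satisfying (\ref{ass:prepared}). Let $q$ solve $q'=\sqrt{2f(q)}$ with $q(0)=1/2$. Near $F_i$, take $c_{0,\eps}(x)=q((x\cdot n_i-s_i)/\eps)$, interpolated to $c_\pm$ at distance $\sqrt\eps$ from the front. Then $c_{0,\eps}e_0$ is locally a symmetrized gradient, and it is one globally because $\Omega$ is simply connected. Thus the elastic energy vanishes, and the remaining terms converge to $\sigma\sum_iA_i$.
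\end{remark}

\section{Force Estimates: Proof of Theorem \ref{thm:force}}\label{sec:force}

Throughout this section we assume the hypotheses of Theorem \ref{thm:force}, with $m\ge1$. We write $u_j,g_j,S_j,w_j,\lambda_j$ for the quantities belonging to $c_j$. The notation $r_j=O(r)$ means $\limsup_j|r_j|\le Cr$.

The first lemma treats the capillary part of an inner variation. It is essential that the error is of order $\E$, not $\sqrt\E$.

\begin{lem}\label{lem:cap}
We have $\lambda_j\|g_j\|_{L^2}^2=O(\E)$. If $L\in C(\overline\Omega;\R^{N\times N})$ satisfies $L^Tn_i=0$ near $\overline{F_i}$ for each $i$, then
$$\int_\Omega\big(w_j\tr L-\eps_j\nabla c_j\cdot L\nabla c_j\big)=\sigma\sum_i\int_{F_i}\tr L+O(\E\|L\|_\infty).$$
\end{lem}
\begin{proof}
Fix $\gamma>0$. Choose $\eta_i\in C_c^\infty(\Omega;[0,1])$ with disjoint supports such that $\int_{F_i}(1-\eta_i)\le\gamma$. We require that the support of $\eta_i$ meets no other front and that $L^Tn_i=0$ on it. Define
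$$\xi_{ij}:=\sqrt{\eps_j}\,\nabla c_j-\sqrt{2f(c_j)/\eps_j}\;n_i .$$
On the support of $\eta_i$,
$$w_j=\partial_{n_i}\psi(c_j)+\tfrac12|\xi_{ij}|^2+\tfrac12S_j:g_j,\qquad \eps_j\nabla c_j\cdot L\nabla c_j=\nabla\psi(c_j)\cdot Ln_i+\xi_{ij}\cdot L\xi_{ij}.$$
Consequently, the nonnegative function $r_j:=w_j-\sum_i\eta_i\partial_{n_i}\psi(c_j)$ controls $(1-\sum_i\eta_i)w_j$, $\eta_i|\xi_{ij}|^2$, and $\lambda_j|g_j|^2$. The integrand in the lemma differs by at most $C\|L\|_\infty r_j$ from
\begin{equation}\label{eqn:linearPart}
\sum_i\eta_i\big(\partial_{n_i}\psi(c_j)\tr L-\nabla\psi(c_j)\cdot Ln_i\big).
\end{equation}
The fields $\nabla\psi(c_j)$ converge weakly-$*$ to $D\psi(c)$. By (\ref{bdd:caps}), this measure differs from $\sigma\sum_in_i\mathcal H^{N-1}|_{F_i}$ by a measure of mass at most $C\E$. Hence $\int_\Omega r_j=O(\E+\gamma)$. We pass to the limit in (\ref{eqn:linearPart}), use $n_i\cdot Ln_i=0$, and let $\gamma\to0$.
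\end{proof}

The second lemma gives the optimal bound on the displacement in a single phase, outside a set of small perimeter.

\begin{lem}\label{lem:phase}
Let $D\subset\Omega$ be a Lipschitz domain with $\overline D\cap F_i=\emptyset$ for all $i$, and let $c^*$ be the value of $c^s$ on $D$. If $\delta$ is small, there are bounded sets $M_j'$ and rigid displacements $\rho_j$ such that $v_j:=u_j-c^*e_0x-\rho_j$ satisfies
$$\Per(M_j')+\lambda_j\int_{D\setminus M_j'}\big(|\nabla v_j|^2+|v_j|^2\big)+\int_Dw_j=O(\E).$$
The constants are uniform over uniformly bi-Lipschitz images of a fixed domain.
\end{lem}
\begin{proof}
By (\ref{bdd:MM}) on $\Omega\setminus\overline D$, we have $\int_Dw_j=O(\E)$. Suppose that $c^*=c_-$; the other case is symmetric. The coarea formula for $\psi(c_j)$ gives a level $t_j\in(c_-+\ell/3,c_+-\ell/3)$ such that $M_j:=D\cap\{c_j>t_j\}$ satisfies $\Per(M_j;D)\le C\int_Dw_j$. By (\ref{bdd:caps}), $|M_j|\le|D|/2$ for large $j$. The Poincar\'e and trace inequalities then give $\Per(M_j)\le C\Per(M_j;D)$. On $D\setminus M_j$, (\ref{bdd:wells}) and (\ref{ass:main}) yield
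$$\lambda_j|e(u_j)-c^*e_0|^2\le C\lambda_j\big(|g_j|^2+f(c_j)\big)\le Cw_j .$$
By elliptic regularity, $u_j\in H^2(\Omega;\R^N)\subset L^\infty$. Now apply Lemma \ref{lem:korn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:force}]
We first derive an identity that holds in both dimensions. Steps 2 and 3 treat $N=2$, and Steps 4 and 5 treat $N=3$.

\medskip\noindent
\textbf{Step 1: Variations that preserve the misfit.} Call a smooth vector field $X$ \emph{compatible} if its Jacobian $L:=\nabla X$ satisfies
\begin{equation}\label{eqn:compatible}
e_0L+L^Te_0=\kappa e_0
\end{equation}
for some function $\kappa$. Set $H:=L^T-\kappa\,{\rm Id}$. For $(c,\mu)$ satisfying (\ref{eqn:mu}), we define
$$\Xi[X]:=wX-\eps(X\cdot\nabla c)\nabla c-S(\nabla u\,X+Hu).$$
This is a current of the type considered by Eshelby \cite{eshelby} and by Knowles and Sternberg \cite{KS}. Since $c,u\in H^2$ and $f'(c)\in L^2$, it belongs to $W^{1,1}(\Omega;\R^N)$. The boundary conditions give $\Xi[X]\cdot\nu=wX\cdot\nu$ on $\Gamma$. Using (\ref{eqn:mu}) and $\dive S=0$, we compute
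$$\dive\Xi[X]=\mu X\cdot\nabla c+w\tr L-\eps\nabla c\cdot L\nabla c-S:(\nabla u\,L+H\nabla u)-S:(\nabla H)u,$$
where $(\nabla H)u:=\nabla(Hu)-H\nabla u$. The symmetric part of $\nabla u\,L+H\nabla u$ is $e(u)L+L^Te(u)-\kappa e(u)$. By (\ref{eqn:compatible}), we may replace $e(u)$ by $g$ in this expression. Thus
\begin{equation}\label{eqn:noether}
\dive\Xi[X]=\mu X\cdot\nabla c+\big(w\tr L-\eps\nabla c\cdot L\nabla c\big)-S:(gL+L^Tg-\kappa g)-S:(\nabla H)u .
\end{equation}
The third term is bounded by $C\lambda_\eps|g|^2$. The last term vanishes if $X$ is affine.

We record two further identities. For any Lipschitz field $X$, integration by parts gives
\begin{equation}\label{eqn:parts}
\int_\Omega\mu_jX\cdot\nabla c_j=\ell\sum_i\int_{F_i}\mu_jX\cdot n_i-\int_\Omega(c_j-c^s)\dive(\mu_jX)+\int_\Gamma(c_j-c^s)\mu_jX\cdot\nu .
\end{equation}
If $X$ is smooth, $X\cdot n_i$ equals a constant $p_i$ near $\overline{F_i}$, and $X\cdot\nu=0$ on the edge $\partial F_i$, then the first variation of area is
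\begin{equation}\label{eqn:area}
\int_{F_i}\tr\nabla X=p_iA_i'(s_i).
\end{equation}

\medskip\noindent
\textbf{Step 2: The test field for $\boldsymbol{N=2}$.} Fix $p\in\R^m$ with $|p|\le1$, and fix $q\in\{0,1\}$. We construct a Lipschitz field $X$ with $X\cdot n_i=p_i$ on $F_i$ and $X\cdot\nu=q$ on $\Gamma$.

Write $e_0=\frac12(a_i\otimes n_i+n_i\otimes a_i)$, and let $t_i$ be a unit tangent to $F_i$. Set $h_i:=a_i$ if $a_i\cdot t_i\ne0$, and $h_i:=t_i$ otherwise. Consider the affine field
$$X^i(x):=p_in_i+(\alpha_i+\beta_i\,h_i\cdot x)\,t_i .$$
Its Jacobian $L_i$ satisfies $L_i^Tn_i=0$ and $L_i^Ta_i=\beta_i(a_i\cdot t_i)a_i$, so $X^i$ is compatible. We have $h_i\cdot t_i\neq0$, and $t_i\cdot\nu\ne0$ at both endpoints of $F_i$. We can therefore choose $\alpha_i,\beta_i$ so that $X^i\cdot\nu=q$ at both endpoints.

For small $\gamma>0$, the sets
$$U_i:=\{x:\dist(x,F_i)<\gamma\dist(x,\partial F_i)\}$$
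are thin rhombi in $\Omega$ with disjoint closures. They meet $\Gamma$ only at the endpoints of the fronts, and at positive angles. The components of $\Omega\setminus\bigcup_i\overline{U_i}$ are curvilinear polygons. They satisfy the hypotheses of Lemma \ref{lem:phase}, uniformly for $c^s\in\mathcal K$.

Choose smooth cutoffs $\zeta_i$, $i\le m$, with disjoint supports and $\zeta_i=1$ near $\overline{U_i}$. Define
$$Z:=\Big(q-\sum_{i\le m}\zeta_iX^i\cdot\nu\Big)\nu\ \text{ on }\Gamma,\qquad Z:=0\ \text{ on }\bigcup_i\overline{U_i}.$$
The first expression vanishes at the endpoints of the fronts. As the angles there are positive, $Z$ is Lipschitz. Extend it to a Lipschitz field on $\R^2$, call its components $\zeta_{m+1},\zeta_{m+2}$, and let $X^{m+1},X^{m+2}$ be the constant coordinate fields. Then
$$X:=\sum_{k=1}^{m+2}\zeta_kX^k$$
has the required properties. Each $X^k$ is affine and compatible, and each $\zeta_k$ is constant on each $U_i$.

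We now modify the cutoffs so that they vary only away from the inclusions. Apply Lemma \ref{lem:phase} to each component of $\Omega\setminus\bigcup_i\overline{U_i}$, and let $M_j'$ be the union of the exceptional sets. Up to a null set, $M_j'$ is covered by countably many discs whose radii sum to at most $C\Per(M_j')$. To see this, center at each density point a disc that is half filled by $M_j'$, and apply the relative isoperimetric inequality and Vitali's covering lemma.

Let $N_{kj}\subset\R$ be the image of these discs under $\zeta_k$, so that $|N_{kj}|=O(\E)$. Define
$$\zeta_{kj}(x):=\int_0^{\zeta_k(x)}\chi_{\R\setminus N_{kj}}(r)\,dr,\qquad X_j:=\sum_k\zeta_{kj}X^k .$$
The functions $\zeta_{kj}$ are uniformly Lipschitz, and they are constant on each disc and on each $U_i$. Hence
\begin{equation}\label{eqn:modified}
\|\zeta_{kj}-\zeta_k\|_\infty=O(\E),\qquad \nabla\zeta_{kj}=0\ \text{ a.e.\ on }M_j'\cup\bigcup_iU_i .
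\end{equation}

\medskip\noindent
\textbf{Step 3: The estimate for $\boldsymbol{N=2}$.} Let $\Xi_j$ be the current of $c_j$. We claim that
\begin{equation}\label{bdd:flux}
\int_\Omega\nabla\zeta_{kj}\cdot\Xi_j[X^k]=O(\E).
\end{equation}
It suffices to consider one component $D$ of $\Omega\setminus\bigcup_i\overline{U_i}$. Write $u_j=u_j^*+v_j$, where $u_j^*:=c^*e_0x+\rho_j$ is as in Lemma \ref{lem:phase}. Let $L,H,\kappa$ belong to $X^k$. The affine map $\varrho:=\nabla u_j^*X^k+Hu_j^*$ satisfies
$$e(\varrho)=c^*(e_0L+L^Te_0-\kappa e_0)=0,$$
so it is a rigid displacement.

Near each point of $\Omega$, the field $\chi_D\nabla\zeta_{kj}$ equals either $\nabla\zeta_{kj}$ or $0$. Since $\Omega$ is simply connected, this field is the gradient of some $\tilde\zeta\in W^{1,\infty}(\Omega)$. By (\ref{eqn:equil}) and the symmetry of $S_j$,
$$\int_D\nabla\zeta_{kj}\cdot S_j\varrho=\int_\Omega S_j:\nabla(\tilde\zeta\varrho)=0 .$$
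Since $|S_j|^2\le C\lambda_jw_j$, we also have
$$\big|\Xi_j[X^k]+S_j\varrho\big|\le Cw_j+C\lambda_j\big(|\nabla v_j|^2+|v_j|^2\big).$$
Now (\ref{bdd:flux}) follows from (\ref{eqn:modified}) and Lemma \ref{lem:phase}.

Multiply (\ref{eqn:noether}) for $X^k$ by $\zeta_{kj}$, integrate, and sum over $k$. We apply (\ref{bdd:flux}), (\ref{eqn:modified}), and Lemma \ref{lem:cap} with $L=\sum_{i\le m}\zeta_iL_i$. The result is
\begin{equation}\label{eqn:2D}
\int_\Gamma w_jX_j\cdot\nu=\int_\Omega\mu_jX_j\cdot\nabla c_j+\sigma\sum_i\int_{F_i}\tr L_i+O(\E).
\end{equation}

First take $q=1$ and $p=0$. If $\delta$ is small, then $X_j\cdot\nu\ge1/2$ for large $j$. So (\ref{eqn:2D}) and (\ref{eqn:parts}) give $\int_\Gamma w_j=O(1+d)$.

Next take $q=0$. Then $\|X_j\cdot\nu\|_{L^\infty(\Gamma)}=O(\E)$, so the left-hand side of (\ref{eqn:2D}) is $O(\E(1+d))$. The same bound holds for the last two terms of (\ref{eqn:parts}), because $\|c_j-c^s\|_{L^2(\Omega)}=O(\E)$ by (\ref{bdd:caps}). With (\ref{eqn:area}) applied to $X^i$, we conclude that
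$$\sum_ip_i\Big(\ell\int_{F_i}\mu_j+\sigma A_i'(s_i)\Big)=O(\E(1+d)).$$
As $p$ is arbitrary, this proves (\ref{bdd:force}) for $N=2$.

\medskip\noindent
\textbf{Step 4: The test field for $\boldsymbol{N=3}$.} After relabeling the factors of $e_0$, the front is $F=\Omega\cap\{y_2=s\}$, with normal $n$. For a field $X$, we now write $X_k:=b_k\cdot X$ for its components in the coordinates $y$. Given $p\in\{-1,1\}$, we construct a smooth field such that
\begin{equation}\label{eqn:field3}
\begin{gathered}
X_1=X_1(y_1),\qquad X_2=X_2(y_2),\qquad X_2=p\ \text{ near }s,\\
X\cdot\nu\le0\ \text{ on }\Gamma,\qquad X\cdot\nu=0\ \text{ on }\partial F .
\end{gathered}
\end{equation}

Write $\nu=\sum_k\nu_kb_k$, so that $X\cdot\nu=\sum_kX_k\nu_k$. The Gauss map of $\Gamma$ is a diffeomorphism. Hence $\Gamma_0:=\{\nu_3=0\}$ is a smooth closed curve on which $\nu_3$ vanishes to exactly first order. This curve projects diffeomorphically onto the boundary of the shadow
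$$\Omega'=\{(y_1,y_2):h_-(y_2)<y_1<h_+(y_2)\}$$
of $\Omega$. The shadow is smooth and strictly convex, with outward normal direction $\nu':=(\nu_1,\nu_2)$. Admissibility means that $h_\pm'(s)\ne0$. Let $P_\pm:=(h_\pm(s),s)$.

Choose a smooth map $\pi:\R\to[h_-(s),h_+(s)]$ that fixes both endpoints, and set
$$Y:=(\pi(y_1)-y_1,\ s-y_2).$$
This field points from each point of $\partial\Omega'$ to a point of the chord $[P_-,P_+]$. It vanishes at $P_\pm$, and strict convexity gives $Y\cdot\nu'<0$ on the rest of $\partial\Omega'$.

Choose $r_0>0$ so that $h_\pm$ map $[s-r_0,s+r_0]$ diffeomorphically onto disjoint intervals. For $\phi\in C_c^\infty(s-r_0,s+r_0)$, define $Z:=(Z_1(y_1),\phi(y_2))$ by
$$Z_1(h_\pm(t)):=h_\pm'(t)\phi(t)\quad\text{for }|t-s|<r_0,\qquad Z_1:=0\quad\text{elsewhere}.$$
Then $Z$ is tangent to $\partial\Omega'$ wherever $|y_2-s|<r_0$, and $|Z|\le C\|\phi\|_\infty$. Take $\phi(t)=t-s+rp$ near $s$, with $\|\phi\|_\infty\le2r$. On the part of $\partial\Omega'$ where $|y_2-s|\ge r_0$, the function $Y\cdot\nu'$ has a negative maximum. So, for small $r>0$, the field $(X_1,X_2):=(Y+Z)/r$ satisfies $X_2=p$ near $s$, and
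$$X_1\nu_1+X_2\nu_2\le0\ \text{ on }\Gamma_0,\qquad\text{with equality over }P_\pm .$$

Near these two points, $y_2$ is a coordinate on $\Gamma_0$. A smooth nonpositive function vanishes to second order at its zeros. Hence $X_1\nu_1+X_2\nu_2=(y_2-s)^2G$ on $\Gamma_0$, where $G\le0$ is smooth. Extend $G$ to a smooth nonpositive function on $\Gamma$, and set
$$X_3:=\big((y_2-s)^2G-X_1\nu_1-X_2\nu_2\big)/\nu_3 .$$
This function is smooth on $\Gamma$, and we extend it smoothly to $\overline\Omega$. Then $X\cdot\nu=(y_2-s)^2G$, which proves (\ref{eqn:field3}). Locally in $s$, all choices can be made to depend smoothly on $s$. Thus $\|X\|_{C^2}$ is bounded uniformly on $\mathcal K$.

\medskip\noindent
\textbf{Step 5: The estimate for $\boldsymbol{N=3}$.} By (\ref{eqn:field3}), $L^Ta=X_1'a$ and $L^Tn=X_2'n$. So $X$ is compatible with $\kappa=X_1'+X_2'$, and $Ha=-X_2'a$, $Hn=-X_1'n$. We drop the index $j$ from the components of $u_j$. The last term of (\ref{eqn:noether}) then involves
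\begin{equation}\label{eqn:H}
(\nabla H)u=-X_2''(y_2)\,u_1\,a\otimes n-X_1''(y_1)\,u_2\,n\otimes a+u_3\nabla(Hb_3).
\end{equation}
We claim that, after subtracting a rigid displacement from $u$,
\begin{equation}\label{bdd:H}
\int_\Omega S_j:(\nabla H)u=O(\E).
\end{equation}

Each $e_{kl}$ other than $e_{12}=e_{21}$ is bounded by $C|g_j|$. By (\ref{eqn:SV}), every second derivative of $u_3$ except $\partial_1\partial_2u_3$ is bounded in $H^{-1}(\Omega)$ by $C\|g_j\|_{L^2}$. Hence all third derivatives obey the same bound in $H^{-2}(\Omega)$. We apply Ne\v cas' inequality
$$\inf_{t\in\R}\|v-t\|_{H^{-k}(\Omega)}\le C\|\nabla v\|_{H^{-k-1}(\Omega)}$$
with $k=1$ and then $k=0$ (see \cite{AG}). It gives a polynomial $P_j$ of degree at most two with $\|u_3-P_j\|_{H^1(\Omega)}\le C\|g_j\|_{L^2}$.

To bound $P_j$, apply Lemma \ref{lem:phase} in a fixed cube $D$ away from the front, and subtract the resulting $\rho_j$ from $u$. The map $e_0x$ has no $b_3$-component, so $\lambda_j\int_{D\setminus M_j'}u_3^2=O(\E)$. For small $\delta$ and large $j$, the set $D\setminus M_j'$ has at least half the measure of $D$. On polynomials of degree at most two, the $L^2$ norm over such a set controls the $H^1(\Omega)$ norm, uniformly in the set. With Lemma \ref{lem:cap}, we obtain
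$$\lambda_j\|u_3\|_{H^1(\Omega)}^2=O(\E).$$

Next, $\partial_1u_1=e_{11}$ and $\partial_3u_1=2e_{13}-\partial_1u_3$. The slices $\Omega\cap\{y_2=t\}$ are convex, so their Poincar\'e constants are bounded in terms of their diameters. Let $\bar u_1(y_2)$ be the mean of $u_1$ over these slices. Define $\bar u_2(y_1)$ in the same way, with the indices $1$ and $2$ exchanged. Then
$$\lambda_j\big(\|u_1-\bar u_1\|_{L^2(\Omega)}^2+\|u_2-\bar u_2\|_{L^2(\Omega)}^2\big)=O(\E).$$
The matrix fields $X_2''(y_2)\bar u_1(y_2)\,a\otimes n$ and $X_1''(y_1)\bar u_2(y_1)\,n\otimes a$ are gradients of maps in $H^1(\Omega;\R^3)$. By (\ref{eqn:equil}), they are orthogonal to $S_j$. Since $\lambda_j^{-1}\|S_j\|_{L^2}^2=O(\E)$, the claim (\ref{bdd:H}) follows from (\ref{eqn:H}) and the Cauchy-Schwarz inequality.

We now integrate (\ref{eqn:noether}) and use Lemma \ref{lem:cap}, (\ref{eqn:parts}), (\ref{eqn:area}), and (\ref{bdd:H}). This gives
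\begin{align*}
p\Big(\ell\int_F\mu_j+\sigma A'(s)\Big)={}&-\int_\Gamma w_j|X\cdot\nu|+\int_\Omega(c_j-c^s)\dive(\mu_jX)\\
&-\int_\Gamma(c_j-c^s)\mu_jX\cdot\nu+O(\E).
\end{align*}
On the right, split $\mu_j=\mu^s+(\mu_j-\mu^s)$. By (\ref{bdd:caps}) and Lemma \ref{lem:trace}, the terms containing $\mu_j-\mu^s$ are $O(d\sqrt\E)$. The bulk term containing $\mu^s\in W^{1,3}(\Omega)$ is $O(\E)$ by (\ref{bdd:caps}). For the remaining boundary term, (\ref{bdd:wells}) and Young's inequality give
$$|c_j-c^s|\,|\mu^s|\le C|c_j-c^s|^2+C\sqrt{f(c_j)}\le C|c_j-c^s|^2+w_j+C\eps_j\quad\text{on }\Gamma .$$
The contribution of $w_j$ is cancelled by $-\int_\Gamma w_j|X\cdot\nu|$, and the rest is $O(\E)$ by Lemma \ref{lem:trace}. Therefore
$$\limsup_j\,p\Big(\ell\int_F\mu_j+\sigma A'(s)\Big)\le C\big(\E+d\sqrt\E\big).$$
Taking $p=1$ and $p=-1$ completes the proof.
\end{proof}

\begin{remark}\label{rmk:3D}
We indicate why the argument gives less in dimension $3$. A set of small perimeter in $\R^3$ may contain long thin tubes, so the modification (\ref{eqn:modified}) is not available. We must then use a single compatible field on all of $\Omega$. At a grazing position, no smooth field satisfies (\ref{eqn:field3}). For instance, if $h_+'(s)=0$, the function $t\mapsto X_1(h_+(t))-X_2(t)h_+'(t)$ would have a maximum at $s$, while its derivative there is $-ph_+''(s)\ne0$. We do not know whether excess energy can actually be created at such a position.
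\end{remark}

\end{document}
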